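\documentclass{elsart}

\usepackage{amsmath,amssymb,latexsym}

\newenvironment{proof}{\indent {\bf Proof.}}{\hfill \rule{.75em}{.75em}\bigskip}
\newenvironment{proofof}{\indent {\bf Proof of}}{\hfill \rule{.75em}{.75em}\bigskip}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}

\begin{document}

\begin{frontmatter}

\title{Substitute Valuations: Dimension and Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The substitute valuations on $K$ goods form a finite union of polyhedrons. Hajek showed
that the largest dimension $d_K$ of such a polyhedron is at least about $2^K/(2K)$, and a
theorem of Pendavingh implies that it is at most about $6\cdot 2^K/K$. This paper shows that
$d_K$ is asymptotic to the largest size of a binary code of length $K$ correcting one
asymmetric error, and that $d_K\leq (2+o(1))2^K/K$. The classical codes have about $2^K/K$
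codewords, which suggests that $d_K\sim 2^K/K$. This is shown to be false: codes are
constructed which are larger by a small constant factor for all large $K$. The construction also
improves, by a constant factor, the Graham--Sloane bound for constant weight codes of
weight $\lfloor K/2\rfloor$ and distance four.
\end{abstract}

\end{frontmatter}

\section{Introduction} \label{sec.introduction}

A buyer regards goods as substitutes if raising the prices of some goods never makes the
buyer give up a good whose price stayed the same. Kelso and Crawford \cite{KelsoCrawford}
formulated this property for indivisible goods and showed that it allows an ascending price
auction to clear the market. A general valuation on $K$ goods is a list of $2^K-1$ numbers, and
a designer of auctions would like to know how much shorter the list becomes if the valuation is
known to have the substitute property.

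Hajek \cite{Hajek} made the question precise. The set ${\cal S}_K$ of nondecreasing substitute
valuations is a finite union of polyhedrons. Let $d_K$ be the largest dimension of a polyhedron
contained in ${\cal S}_K$. As explained in \cite[Section 6]{Hajek}, a broad class of algorithms
for presenting arbitrary substitute valuations must take at least $d_K$ real numbers as input.
The main result of \cite{Hajek} on this question is
$$
d_K\geq 2K-1+\frac{2^{K-1}-2}{K}.
$$
It is proved with {\em speckled valuations}, which are obtained from a very simple valuation by
perturbing, independently, the values of the bundles in an error correcting code.

The closest later work concerns the {\em Dressian}, which is the set of valuated matroids on the
$L$-element subsets of a $K$-element set. Joswig and Schr\"oter \cite{JoswigSchroter} used codes
to bound its dimension from below by about $\frac1K\binom KL$. Pendavingh
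\cite{Pendavingh} proved the upper bound $\frac{3}{K-L+3}\binom KL$ for $L\geq 3$, and conjectured
that the valuations coming from codes, that is, from sparse paving matroids, have the largest
dimension. The restriction of a substitute valuation to the bundles of one size is a valuated
matroid, so summing Pendavingh's bound over $L$ gives $d_K\leq(6+o(1))2^K/K$. The order of growth of
$d_K$ is therefore known, and two questions remain:
\begin{itemize}
\item Are there families of substitute valuations with substantially more degrees of freedom than
any speckled family?
\item How large can a speckled family be?
\end{itemize}

This paper settles the first question and gives new bounds for the second. Let $Z_K$ be the
largest size of a binary code of length $K$ which corrects one asymmetric error (the definition is
recalled in Section \ref{sec.background}). The main results are
\begin{equation} \label{eq.main1}
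Z_K\leq d_K\leq \left(1+O\left(K^{-1/2}(\ln K)^{1/4}\right)\right)Z_K
\end{equation}
and, for all sufficiently large $K$,
\begin{equation} \label{eq.main2}
(1+4\cdot10^{-5})\,\frac{2^K}{K}\leq d_K\leq \left(2+O\left(\frac1K\right)\right)\frac{2^K}{K}.
\end{equation}
They are obtained in three steps.

First, Section \ref{sec.upper} gives an explicit upper bound on $d_K$. It is exact for $K\leq4$, and
it yields the right side of \eqref{eq.main2}.

Second, Section \ref{sec.speckled} proves \eqref{eq.main1}. The point is that once the values of
a small random family of bundles are fixed, the remaining degrees of freedom of any polyhedron can
be indexed by a code. The same argument proves an asymptotic form of Pendavingh's conjecture on
dimension for $L=\lfloor K/2\rfloor$. The idea of describing a structure by a code and a little
extra information was used to count matroids by Bansal, Pendavingh and van der Pol
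\cite{BPP,PendavinghPol}.

Third, Section \ref{sec.codes} proves the left side of \eqref{eq.main2}. The codes of Varshamov
and Tenengolts \cite{VT} and of Constantin and Rao \cite{ConstantinRao} give $Z_K\geq2^K/(K+1)$,
which by \eqref{eq.main1} already doubles Hajek's bound. Larger codes are known for particular
lengths (see \cite{Grassl}), but we know of no earlier improvement by a constant factor for large
$K$. The factor obtained here is close to one. Its significance is that it rules out
$d_K\sim 2^K/K$.

The limit of $Kd_K/2^K$, if there is one, is not determined in this paper. By \eqref{eq.main1},
finding it is equivalent to finding the asymptotic size of the best codes for one asymmetric error.

\section{Notation and background} \label{sec.background}

The notation follows \cite{Hajek}. The set of goods is ${\cal K}=\{1,\ldots,K\}$, and a
{\em bundle} is a subset of $\cal K$. For goods $i,j$ outside a bundle $A$, we abbreviate
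$A\cup\{i\}$ to $Ai$ or $A+i$, and $A\cup\{i,j\}$ to $Aij$. Removal of a good $t$ is written
$A-t$. The Hamming distance between two bundles is the size of their symmetric difference.

A {\em valuation} is a function $v:2^{\cal K}\rightarrow\IR$ with $v(\emptyset)=0$. It is
{\em submodular} if $v(Aij)+v(A)\leq v(Ai)+v(Aj)$ for all $A$ and all distinct $i,j\not\in A$.
A triplet of numbers has the {\em double maximum property} if its largest value occurs at least
twice. The following known characterization is the only description of ${\cal S}_K$ that will be used.

\begin{prop} \cite{Reijnierse} \label{prop.S3}
A nondecreasing valuation $v$ belongs to ${\cal S}_K$ if and only if it is submodular and
\begin{equation} \label{eq.S3}
\big(v(Aij)+v(Ak),\; v(Aik)+v(Aj),\; v(Ajk)+v(Ai)\big)
\end{equation}
has the double maximum property for all $A$ and all distinct $i,j,k\not\in A$.
\end{prop}

\begin{lem} \cite[Section 4]{Hajek} \label{lemma.F4}
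If $v\in{\cal S}_K$, then
\begin{equation} \label{eq.F4}
\big(v(Aij)+v(Akl),\; v(Aik)+v(Ajl),\; v(Ail)+v(Ajk)\big)
\end{equation}
has the double maximum property for all $A$ and all distinct $i,j,k,l\not\in A$.
\end{lem}

\begin{defn} (Adjacency and codes)
Two distinct bundles are {\em adjacent} if one is obtained from the other by adding a good,
removing a good, or exchanging one good for another. A {\em code} is a family of pairwise
nonadjacent bundles, and $Z_K$ is the largest size of a code on $K$ goods.
\end{defn}

Equivalently, the sets $\{B\}\cup\{B-t:t\in B\}$ are disjoint as $B$ ranges over the code. This
is the usual condition for correcting one asymmetric error, which is the loss of a single good.
The largest size of a code consisting of bundles of size $L$ is denoted by $A(K,4,L)$. Graham and
Sloane \cite{GrahamSloane} proved that $A(K,4,L)\geq\frac1K\binom KL$.

Upper bounds on dimension will be expressed in terms of rank. Fix a polyhedron
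$P\subset{\cal S}_K$, and let $V$ be the linear span of the differences of points of $P$. Each
bundle $B$ defines a linear functional $e_B$ on $V$ by $e_B(v)=v(B)$. For a family $\cal X$ of
bundles, let $\rho({\cal X})$ be the dimension of the span of $\{e_B:B\in{\cal X}\}$. This is also
the dimension of the projection of $P$ onto the coordinates in $\cal X$. In particular, $\rho$ is
subadditive and $\rho(2^{\cal K})=\dim P$.

\begin{lem} \label{lemma.tie}
In each triplet \eqref{eq.S3} or \eqref{eq.F4}, two of the three entries coincide as linear
functionals on $V$.
\end{lem}

\begin{proof}
The polyhedron $P$ is covered by the three hyperplanes on which two of the entries are equal.
It has nonempty interior in its affine hull, so it cannot be covered by finitely many proper affine
subspaces of that hull. Hence one of the three equations holds on all of $P$, and so on $V$.
\end{proof}

\section{An upper bound on the dimension} \label{sec.upper}

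\begin{prop} \label{prop.upper}
For $K\geq1$,
$$
d_K\leq K+\sum_{L=1}^{K-1}\left\lfloor\frac{\binom KL-1}{L}\right\rfloor
\leq\left(2+O\left(\frac1K\right)\right)\frac{2^K}{K}.
$$
\end{prop}

\begin{proof}
Fix a polyhedron $P\subset{\cal S}_K$. List the bundles $B$ in increasing order of
$\sum_{i\in B}2^i$, and let $\cal D$ consist of those $B$ for which $e_B$ is not in the span of
the earlier functionals. Then $|{\cal D}|=\dim P$, and $\emptyset\not\in{\cal D}$.

Suppose $i<j<k$ are goods not in $A$. Of the six bundles in \eqref{eq.S3}, the last in the list is
$Ajk$ and the next to last is $Aik$. Consider the equation given by Lemma \ref{lemma.tie}. If it
involves the third entry of \eqref{eq.S3}, it expresses $e_{Ajk}$ in terms of earlier functionals.
Otherwise it does the same for $e_{Aik}$. So $Aik$ and $Ajk$ are not both in $\cal D$. Taking
$F=Ak$ shows that, for every nonempty bundle $F$, at most one good $i\not\in F$ satisfies both
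$i<\max F$ and $Fi\in{\cal D}$. No good does if $F=\{1,\ldots,|F|\}$.

A bundle of size $L+1$ can be written as $Fi$ with $i<\max F$ in exactly $L$ ways. Hence, for
$L\geq1$, the number of bundles of size $L+1$ in $\cal D$ is at most $(\binom KL-1)/L$. There are
at most $K$ singletons in $\cal D$, and the first inequality follows. For the second, use
$\frac1L\leq\frac1{L+1}+\frac3{(L+1)(L+2)}$ to bound the sum by
$$
\frac{2^{K+1}}{K+1}+\frac{3\cdot2^{K+2}}{(K+1)(K+2)}.
$$
\end{proof}

\begin{rem}
For $K=1,2,3,4$ the bound equals $1,3,6,10$. These are the dimensions found in
\cite[Section 3]{Hajek}.
\end{rem}

\section{Asymptotic optimality of speckled valuations} \label{sec.speckled}

\begin{prop} \label{prop.equivalence}
For $K\geq2$,
$$
Z_K\leq d_K\leq Z_K+O\left(\frac{2^K(\ln K)^{1/4}}{K^{3/2}}\right).
$$
\end{prop}

Since $Z_K\geq2^K/(K+1)$, this proposition implies \eqref{eq.main1}. Three lemmas are given before
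its proof. The first is Hajek's construction, with the observation that bundles of odd and even
size can be perturbed together.

\begin{lem} \label{lemma.speckled}
If $\cal C$ is a code, then ${\cal S}_K$ contains a polyhedron of dimension $|{\cal C}|$.
\end{lem}

\begin{proof}
Let $\gamma:2^{\cal K}\rightarrow[0,1]$ vanish outside $\cal C$, and put
$$
v(A)=|A|\,(2K-|A|)-\gamma(A)+\gamma(\emptyset).
$$
As a function of $|A|$, the first term has increments at least $1$ and second differences equal to
$-2$. So $v$ is nondecreasing and submodular. In \eqref{eq.S3}, any two bundles that appear in
different entries are adjacent. Thus the members of $\cal C$ appear in at most one entry. That
entry can only be lowered by them, and the other two entries are equal. By Proposition
\ref{prop.S3}, $v\in{\cal S}_K$. The map $\gamma\mapsto v$ is affine. It is injective, because $v$
determines $\gamma$ up to an additive constant and $\gamma$ vanishes on some bundle outside $\cal C$.
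\end{proof}

\begin{defn} (Companions)
Suppose $B$ and $B'$ are equal or adjacent, $t\in B\cap B'$, and $p\not\in B\cup B'$. The
{\em $(t,p)$-companions} of $B$ and $B'$ are the bundles
$$
B'-t+p,\qquad B-t+p,\qquad (B\cap B')+p,\qquad (B\cup B')-t.
$$
\end{defn}

\begin{lem} \label{lemma.companions}
Let $P\subset{\cal S}_K$ be a polyhedron and let $B$ and $B'$ be adjacent. Then $e_B$ and $e_{B'}$
are linearly dependent modulo the span of the functionals of their $(t,p)$-companions.
\end{lem}

\begin{proof}
Consider the triplet
$$
\big(v(B)+v(B'-t+p),\; v(B')+v(B-t+p),\; v((B\cap B')+p)+v((B\cup B')-t)\big),
$$
and let $A=(B\cap B')-t$. If $B=Ati$ and $B'=Atj$, this is \eqref{eq.F4} for the goods $t,i,j,p$.
If $\{B,B'\}=\{At,Atj\}$, it is \eqref{eq.S3} for the goods $t,j,p$, up to the order of the entries.
Modulo the companions, the three entries are $e_B$, $e_{B'}$ and $0$. Two of them are equal by
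Lemma \ref{lemma.tie}.
\end{proof}

The next lemma provides a sparse family that contains companions for every pair outside it.
On a set of $k$ goods, call a bundle $X$ {\em central} if $k/3\leq|X|\leq2k/3$. By Hoeffding's
inequality, at most $2e^{-k/18}2^k$ bundles are not central.

\begin{lem} \label{lemma.seeds}
Let $k$ be sufficiently large and let $\pi=4k^{-1/2}(\ln k)^{1/4}$. There is a random family
$\cal R$ of bundles on $k$ goods with the following properties. \\
(a) Each central bundle belongs to $\cal R$ with probability at most $2\pi$. \\
(b) If $X\not\in{\cal R}$ and $X'$ is equal or adjacent to $X$, then for some $t$ and $p$, all the
$(t,p)$-companions of $X$ and $X'$ belong to $\cal R$.
\end{lem}

\begin{proof}
Put each bundle into a family ${\cal R}_0$ independently with probability $\pi$. Fix a central $X$
and a bundle $X'$ equal or adjacent to it. Say that the pair {\em fails} if there is no choice of
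$(t,p)$ with all companions in ${\cal R}_0$.

There are at least $k/4$ goods $t\in X\cap X'$ and at least $k/4$ goods $p\not\in X\cup X'$. Call
$t$ {\em useful} if $(X\cup X')-t\in{\cal R}_0$, and call $p$ {\em useful} if
$(X\cap X')+p\in{\cal R}_0$. By the Chernoff bound, except with probability at most
$2e^{-\pi k/32}$, there are at least $\pi k/8$ useful goods of each kind.

Each of the bundles $X-t+p$ and $X'-t+p$ omits exactly one good of $X\cap X'$, namely $t$, and
contains exactly one good outside $X\cup X'$, namely $p$. So different pairs $(t,p)$ give different
bundles, and none of these bundles was examined in deciding which goods are useful. Conditionally
on the useful goods, each useful pair $(t,p)$ therefore has all its companions in ${\cal R}_0$ with
probability at least $\pi^2$, independently of the other pairs. The probability of failure is at most
$$
2e^{-\pi k/32}+\exp\left(-\pi^2(\pi k/8)^2\right)=2e^{-\pi k/32}+k^{-4}\leq2k^{-4}.
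$$

Let $\cal R$ consist of ${\cal R}_0$, the bundles that are not central, and the central bundles $X$
for which some pair $X,X'$ fails. Then (b) holds. There are at most $k^2$ choices of $X'$ for each
$X$, and $\pi+2k^{-2}\leq2\pi$, so (a) holds too.
\end{proof}

\begin{proofof} {\bf Proposition \ref{prop.equivalence}.}
The lower bound is Lemma \ref{lemma.speckled}. For the upper bound, we may assume that $K$ is large.
Fix a polyhedron $P\subset{\cal S}_K$. Split $\cal K$ into a set ${\cal K}_1$ of
$k=\lceil K/2\rceil$ goods and its complement ${\cal K}_2$. Lemma \ref{lemma.seeds} gives a family
$\cal R$ of subsets of ${\cal K}_1$ which has property (b) and has size $O(\pi2^k)$. Let
$$
{\cal X}=\{B\subset{\cal K}:B\cap{\cal K}_1\in{\cal R}\}.
$$

For fixed $X\subset{\cal K}_1$ and $v\in P$, the function $Y\mapsto v(X\cup Y)-v(X)$ on the subsets
of ${\cal K}_2$ belongs to ${\cal S}_{K-k}$, by Proposition \ref{prop.S3}. As $v$ ranges over $P$,
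these functions form a polyhedron. Hence the family $\{X\cup Y:Y\subset{\cal K}_2\}$ has rank at most
$d_{K-k}+1$. By subadditivity and Proposition \ref{prop.upper},
\begin{equation} \label{eq.seedrank}
\rho({\cal X})\leq|{\cal R}|\,(d_{K-k}+1)=O(\pi2^K/K).
\end{equation}

Choose a family $\cal D$ of bundles outside $\cal X$ whose functionals form a basis of the dual of
$V$ modulo the span of $\{e_B:B\in{\cal X}\}$. Then $\dim P=\rho({\cal X})+|{\cal D}|$.
Suppose that two bundles $B,B'\in{\cal D}$ were adjacent. Their intersections $X,X'$ with
${\cal K}_1$ would be equal or adjacent, and $X\not\in{\cal R}$. Take $t,p\in{\cal K}_1$ as in
property (b). The $(t,p)$-companions of $B$ and $B'$ intersect ${\cal K}_1$ in the
$(t,p)$-companions of $X$ and $X'$, so they all belong to $\cal X$. By Lemma
\ref{lemma.companions}, this contradicts the choice of $\cal D$. Thus $\cal D$ is a code, and
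$\dim P\leq Z_K+O(\pi2^K/K)$.
\end{proofof}

\begin{rem} \label{remark.Dressian}
Up to a sign convention, the Dressian $\mathrm{Dr}(L,K)$ is the set of real functions on the bundles
of size $L$ for which every triplet \eqref{eq.F4} has the double maximum property. For
$L=\lfloor K/2\rfloor$, the proof above gives
$$
A(K,4,L)\leq\dim\mathrm{Dr}(L,K)\leq\left(1+O\left(K^{-1/2}(\ln K)^{1/4}\right)\right)A(K,4,L).
$$
The lower bound is the known one, and follows as in Lemma \ref{lemma.speckled}. For the upper bound,
keep only the bundles of size $L$. The companions of two such bundles again have size $L$, so only
\eqref{eq.seedrank} needs to be replaced. For central $X$, the function $Y\mapsto v(X\cup Y)$ lies
in $\mathrm{Dr}(j,K-k)$, where $j=L-|X|$. Both $j$ and $K-k-j$ are at least $K/6-1$. By
Pendavingh's bound, the bundles $X\cup Y$ therefore have rank $O(1/K)$ times their number. The
bundles whose intersection with ${\cal K}_1$ is not central form an exponentially small fraction of all
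bundles. By property (a), the expected value of $\rho({\cal X})$ is $O(\pi\binom KL/K)$, which is
$O(\pi A(K,4,L))$ by the Graham--Sloane bound.
\end{rem}

\section{Codes larger than the classical ones} \label{sec.codes}

\begin{prop} \label{prop.codes}
For all sufficiently large $K$,
$$
Z_K\geq(1+4\cdot10^{-5})\frac{2^K}{K}\quad\mbox{and}\quad
A(K,4,\lfloor K/2\rfloor)\geq\frac{1+4\cdot10^{-5}}{K}\binom{K}{\lfloor K/2\rfloor}.
$$
\end{prop}

Together with Lemma \ref{lemma.speckled} and Proposition \ref{prop.upper}, this gives \eqref{eq.main2}.

The codes will be color classes of a coloring of almost all bundles. Let $J(m,L)$ be the Johnson
graph, whose vertices are the bundles of size $L$ on $m$ goods, with adjacent bundles joined by an
edge. Let $J_m$ be the disjoint union of the graphs $J(m,L)$, $0\leq L\leq m$. A {\em $q$-coloring}
always means a proper vertex coloring with at most $q$ colors. For any $q\geq m$, the
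{\em sum coloring} $A\mapsto\sum_{i\in A}i \bmod q$ is a $q$-coloring of $J_m$; this is the coloring
used in \cite{GrahamSloane}.

The plan is as follows. Section \ref{sec.sixteen} saves one color for $m=16$, except on very small
and very large bundles. Section \ref{sec.doubling} doubles $m$ repeatedly, still saving one color,
until the exceptional bundles are extremely rare. Section \ref{sec.blocks} then puts many such sets
of goods side by side, in such a way that their savings add up.

The first two steps use the partitioning method for constant weight codes (see
\cite{BSSS,EtzionBitan}). Split $2m$ goods into two blocks of $m$ goods, and write a bundle as a
pair $(A_1,A_2)$. The {\em cell} $(w_1,w_2)$ consists of the bundles with $|A_1|=w_1$ and
$|A_2|=w_2$. An edge of $J_{2m}$ inside a cell makes an exchange in one block. Any other edge joins
a cell $(w_1,w_2)$ to a cell $(w_1\pm1,w_2\mp1)$, and changes each block by one good. If
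$J(m,w_1)$ and $J(m,w_2)$ have $q$-colorings, then so does the cell $(w_1,w_2)$: add the two colors
modulo $q$.

\subsection{Sixteen goods} \label{sec.sixteen}

The first lemma is a known consequence of the partitioning method; see Etzion and Bitan
\cite{EtzionBitan}.

\begin{lem} \label{lemma.even}
If $m\geq2$ is a power of two and $L$ is even, then $J(m,L)$ has an $(m-1)$-coloring.
\end{lem}

\begin{proof}
For $m=2$ the graph is a single vertex. To pass from $m$ to $2m$, use $m-1$ colors on the cells with
$w_1$ and $w_2$ even, and $m$ other colors on the cells with $w_1$ and $w_2$ odd.
\end{proof}

\begin{lem} \label{lemma.sixteen}
The graph $J(16,L)$ has a $15$-coloring for every $L\not\in\{1,3,13,15\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lemma.even} and complementation, it suffices to treat $L=5$ and $L=7$.

Label each block of eight goods by $\IZ_7\cup\{\infty\}$. Below, $a,b,c$ denote elements of
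$\IZ_7$. Let $Q=\{1,2,4\}$, so that $2Q=Q$ and $\IZ_7$ is the disjoint union of $\{0\}$, $Q$ and $-Q$.
Every pair in $\IZ_7$ can be written uniquely as $\{a,a+d\}$ with $d\in Q$. Define colors in $\IZ_7$
for pairs and triples by
$$
\begin{array}{ll}
c_2(\{a,b\})=a+b, & c_2(\{a,\infty\})=2a, \\
c_3(\{a,b,c\})=a+b+c,\qquad & c_3(\{\infty,a,a+d\})=3a+d\quad(d\in Q).
\end{array}
$$
Clearly $c_2$ is a $7$-coloring of $J(8,2)$. Also $c_3$, which is modeled on Schreiber's
construction of disjoint triple systems \cite{Schreiber}, is a $7$-coloring of $J(8,3)$. Indeed, the
triples containing $\{a,a+d\}$ have the distinct colors $2a+d+c$ with $c\neq a+d$, where $c=a$
accounts for the triple containing $\infty$. The triples containing $\{\infty,a\}$ have the distinct
colors $3a+d$ and $3a-2d$ with $d\in Q$. By Lemma \ref{lemma.even} and complementation, $J(8,w)$ thus
has a $7$-coloring for all $w\not\in\{1,7\}$.

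The fifteen colors consist of two disjoint palettes ${\cal P}_0$ and ${\cal P}_1$ of seven colors
each, and one further color $\alpha$. For $L=5$, color the cell $(w,5-w)$ from ${\cal P}_0$ if $w$ is
even and from ${\cal P}_1$ if $w$ is odd. Only the cells $(1,4)$ and $(4,1)$ need an eighth color.
No edge joins them, so both can use $\alpha$.

For $L=7$, color the cell $(3,4)$ from ${\cal P}_1$ and the cell $(4,3)$ from ${\cal P}_0$. We shall
color the union of the cells $(0,7)$, $(1,6)$ and $(2,5)$ with the fifteen colors so that the cell
$(2,5)$ uses only ${\cal P}_0\cup\{\alpha\}$. Interchanging the two blocks and the two palettes then
takes care of the cells $(7,0)$, $(6,1)$ and $(5,2)$, and completes the coloring.

Identify ${\cal P}_0$ with $\IZ_7$. Write a bundle as $(S,T)$, where $S=A_1$ and $T$ is the
complement of $A_2$ in the second block. Then $|T|=|S|+1$, and the edges between cells join $(S,T)$ to
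$(S+i,T+j)$.

{\em The cell $(1,6)$.} For a pair $T$, let $i(T)=c_2(T)/2\in\IZ_7$. Call the vertices
$(\{i(T)\},T)$ {\em special}. They are pairwise nonadjacent, because $i(\cdot)$ is a coloring of
$J(8,2)$. Give the special vertex $(\{a\},\{a,\infty\})$ the color $5a\in{\cal P}_0$, and give the
special vertices with $\infty\not\in T$ the color $\alpha$. The rest of the cell can be colored from
${\cal P}_1$: renumber the first block by $\IZ_8$, and give $(\{i\},T)$ the color $i-i(T)$, computed
in $\IZ_8$. This coloring is proper and takes only the seven nonzero values.

{\em The cell $(0,7)$.} Give $(\emptyset,\{\infty\})$ the color $\alpha$, and give
$(\emptyset,\{a\})$ the color $5a+1\in{\cal P}_0$. These eight colors are distinct. The neighbors of
$(\emptyset,\{\infty\})$ in the cell $(1,6)$ have $\infty\in T$, so none has color $\alpha$. The only
neighbor of $(\emptyset,\{a\})$ in that cell with a color in ${\cal P}_0$ has color $5a$.

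{\em The cell $(2,5)$.} Begin by giving $(S,T)$ the color $c_2(S)+c_3(T)\in{\cal P}_0$. The only
conflicts are with the vertices $(\{a\},\{a,\infty\})$. The neighbors of such a vertex which received
its color $5a$ are
$$
(\{a,a-d\},\{\infty,a,a+d\})\quad\mbox{and}\quad(\{a,a+2d\},\{\infty,a-d,a\}),\qquad d\in Q.
$$
Recolor all these vertices, for all $a$, with $\alpha$. Thus the recolored vertices are those with
$$
T=\{\infty,a,a+d\}\quad\mbox{and}\quad S\in\big\{\{a-d,a\},\,\{a+d,a+3d\}\big\},
\qquad a\in\IZ_7,\ d\in Q.
$$
For a given $T$, the two choices of $S$ are disjoint. For a given $S=\{x,x+e\}$ with $e\in Q$, the two
choices of $T$ are $\{\infty,x+e,x+2e\}$ and $\{\infty,x+3e,x\}$, which share only $\infty$. So the
recolored vertices are pairwise nonadjacent. Finally, a neighbor of color $\alpha$ in the cell $(1,6)$
would have to be the special vertex $(\{a+4d\},\{a,a+d\})$. But $a+4d$ belongs to neither choice of
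$S$. The coloring is therefore proper.
\end{proof}

\subsection{Doubling the number of goods} \label{sec.doubling}

We need a measure of rarity which behaves well when a family is enlarged to a Hamming neighborhood.
Let $\lambda=3/4$. For a family $\cal X$ of bundles on $m$ goods, let $d(A,{\cal X})$ be the Hamming
distance from $A$ to the nearest member of $\cal X$, and define
$$
\Phi({\cal X})=2^{-m}\sum_A\lambda^{d(A,{\cal X})},
$$
with $\Phi=0$ for the empty family. The following properties are immediate from the definition and the
triangle inequality.

\begin{fact} \label{fact.Phi}
(a) $2^{-m}|{\cal X}|\leq\Phi({\cal X})\leq1$. \\
(b) $\Phi$ is nondecreasing and $\Phi({\cal X}\cup{\cal Y})\leq\Phi({\cal X})+\Phi({\cal Y})$. \\
(c) For families on disjoint blocks of goods, $\Phi({\cal X}\times{\cal Y})=\Phi({\cal X})\Phi({\cal Y})$. \\
(d) If every member of $\cal Y$ is within distance $r$ of $\cal X$, then
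$\Phi({\cal Y})\leq\lambda^{-r}\Phi({\cal X})$.
\end{fact}

\begin{defn} (Admissible colorings)
A coloring of $J_m$ is {\em admissible} if its colors lie in $\IZ_{m-1}\cup\{\star\}$ and the color
$\star$ is used only on bundles of odd size. Its {\em critical family} consists of the bundles colored
$\star$ together with their neighbors in $J_m$.
\end{defn}

\begin{lem} \label{lemma.doubling}
Let $m$ be even, and suppose $J_m$ has an admissible coloring $c$ with critical family $\cal X$. Then
$J_{2m}$ has an admissible coloring whose critical family lies within distance three of
${\cal X}\times{\cal X}$.
\end{lem}

\begin{proof}
Let $q=m-1$, which is odd. The $2m-1$ colors other than $\star$ will be two disjoint copies
${\cal P}_0$ and ${\cal P}_1$ of $\IZ_q$, and one further color $\alpha$.

For bundles of even size, color the cells with $w_1,w_2$ even from ${\cal P}_0$, and the cells with
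$w_1,w_2$ odd from the $m$ colors of ${\cal P}_1\cup\{\alpha\}$.

Next consider a cell with $w_1$ odd and $w_2$ even. For a bundle $(A_1,A_2)$ in it, $j=c(A_2)$ belongs
to $\IZ_q$. Give the bundle the color
\begin{equation} \label{eq.prolong}
\left\{\begin{array}{ll}
2j\in{\cal P}_1 & \mbox{if } c(A_1)=\star, \\
\alpha & \mbox{if } c(A_1)=j \mbox{ and } A_1\in{\cal X}, \\
c(A_1)+j\in{\cal P}_1\quad & \mbox{otherwise.}
\end{array}\right.
\end{equation}
This is the classical prolongation of a Latin square along a transversal \cite{DenesKeedwell}, applied
only near the color $\star$. To see that it is proper on the cell, first let an edge change $A_2$, and
hence $j$. At most one end has color $\alpha$, and both $j\mapsto2j$ and $j\mapsto c(A_1)+j$ are
injective, so the ends have different colors. Now let an edge change $A_1$ to $A_1'$. If neither of
these has color $\star$, the same reasoning applies. If $c(A_1)=\star$, then $A_1'\in{\cal X}$, so
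$(A_1',A_2)$ has either the color $\alpha$ or a color $c(A_1')+j$ with $c(A_1')\neq j$. Neither equals $2j$.

Color the cells with $w_1$ even and $w_2$ odd by the same rule, with the two blocks interchanged and
${\cal P}_0$ in place of ${\cal P}_1$. The only edges whose ends now have the same color join a bundle
$(A_1,A_2)$ with $|A_1|$ odd to a bundle $(A_1',A_2')$ with $|A_2'|$ odd, both of color $\alpha$. For each
such edge, recolor $(A_1,A_2)$ with $\star$. The recolored bundles have odd size. They are pairwise
nonadjacent, because they all had color $\alpha$ in cells with $w_1$ odd, and no edge joins two different
cells of that kind. So the resulting coloring is proper and admissible.

By \eqref{eq.prolong}, a recolored bundle has $A_1\in{\cal X}$, and $A_2$ differs in one good from a
bundle $A_2'\in{\cal X}$. It is thus within distance one of ${\cal X}\times{\cal X}$, and its neighbors
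in $J_{2m}$ are within distance three.
\end{proof}

\begin{defn} (Partial colorings)
An {\em $(m,q,f)$-coloring} consists of a family $\cal E$ of {\em exceptional} bundles on $m$ goods with
$\Phi({\cal E})\leq f$, and a $q$-coloring of the graph obtained by deleting $\cal E$ from $J_m$.
\end{defn}

\begin{lem} \label{lemma.start}
There is a $(2^{14},\,2^{14}-1,\,2^{-80})$-coloring.
\end{lem}

\begin{proof}
Lemma \ref{lemma.sixteen}, with the sum coloring for the four remaining sizes, gives an admissible
coloring of $J_{16}$. Its critical family ${\cal X}_{16}$ contains only bundles of size at most $3$ or at
least $13$. So a bundle whose size differs from $8$ by $s\leq5$ is at distance at least $5-s$ from
${\cal X}_{16}$. The numbers of bundles with $s=0,1,2,3,4$ and with $s\geq5$ are $12870$, $22880$,
$16016$, $8736$, $3640$ and $1394$. Hence
$$
2^{16}\lambda^{-3}\Phi({\cal X}_{16})\leq
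12870\lambda^2+22880\lambda+16016+\frac{8736}{\lambda}+\frac{3640}{\lambda^2}+\frac{1394}{\lambda^3}<61839,
$$
and $\lambda^{-3}\Phi({\cal X}_{16})<0.944$.

Apply Lemma \ref{lemma.doubling} ten times, and let ${\cal X}_m$ be the critical family for $m$ goods. By
Fact \ref{fact.Phi},
$$
\lambda^{-3}\Phi({\cal X}_{2m})\leq\left(\lambda^{-3}\Phi({\cal X}_m)\right)^2.
$$
Since $0.944^{64}<2^{-5}$, for $m=2^{14}$ we get $\Phi({\cal X}_m)<0.944^{1024}<2^{-80}$. Declare the
bundles of color $\star$ to be exceptional.
\end{proof}

\subsection{Many blocks of goods} \label{sec.blocks}

To combine many blocks, we use one part of the color to identify the block in which a good was added, and
another part to identify the good within the block. Two-level constructions of this kind are familiar from
the theory of perfect and nearly optimal codes \cite{Phelps,KP}. The additional feature needed here is a
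small set of reserved values, shared by all the blocks, which absorbs the moves into and out of the
exceptional bundles. The coloring then breaks down only if two blocks need the reserve simultaneously.

\begin{lem} \label{lemma.blocks}
Suppose there is an $(m,q,f)$-coloring with $m\leq3q$. Let $a\geq1$ be an integer and let $N=(2^a-1)^2$.
Then there is an $(Nm,\,4^aq,\,N^2f^2)$-coloring.
\end{lem}

\begin{proof}
Let $\cal E$ be the exceptional family. Extend the given coloring to a coloring
$A\mapsto(u(A),g(A))\in\IF_2^2\times\IZ_q$ of all of $J_m$ as follows. For $A\not\in{\cal E}$, let $u(A)=0$
and let $g(A)$ be the given color. On $\cal E$, use the sum coloring, with its $m\leq3q$ colors renamed as
distinct pairs having $u\neq0$. Write $u=(u_1,u_2)$.

Take $N$ blocks of $m$ goods, indexed by the pairs $b=(b_1,b_2)$ of nonzero vectors in $\IF_2^a$. Give the
bundle $A=(A_b)$ the color
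$$
\left(\sum_b\big(|A_b|+u_1(A_b)\big)b_1,\;\;\sum_b\big(|A_b|+u_2(A_b)\big)b_2,\;\;\sum_bg(A_b)\right)
$$
in $\IF_2^a\times\IF_2^a\times\IZ_q$. Let ${\cal E}'$ be the family of bundles $A$ such that
$d(A_b,{\cal E})\leq1$ for at least two blocks $b$. By Fact \ref{fact.Phi} and the inequality
$\lambda^{-2}<2$,
$$
\Phi({\cal E}')\leq\binom N2\lambda^{-2}f^2\leq N^2f^2.
$$

It remains to show that if two adjacent bundles $Yi$ and $Yj$ have the same color, then $Yi\in{\cal E}'$.
Suppose $i$ is in block $b$, and put $\epsilon=u(Y_b+i)-u(Y_b)$. Adding $i$ to $Y$ changes the first two
components of the color by
\begin{equation} \label{eq.increment}
\big((1+\epsilon_1)b_1,\;(1+\epsilon_2)b_2\big).
\end{equation}
Define $b'$ and $\epsilon'$ in the same way for $j$. The two changes \eqref{eq.increment} are equal.

If $b=b'$, it follows that $\epsilon=\epsilon'$, and so $u(Y_b+i)=u(Y_b+j)$. The third component gives
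$g(Y_b+i)=g(Y_b+j)$. This is impossible, because $(u,g)$ is proper. Hence $b\neq b'$.

If $\epsilon=0$, then \eqref{eq.increment} equals $(b_1,b_2)$. Both of its components are nonzero, so the
change caused by $j$ must be $(b_1',b_2')$, contrary to $b\neq b'$. Hence $\epsilon\neq0$, and likewise
$\epsilon'\neq0$. Therefore one of $Y_b$ and $Y_b+i$ is in $\cal E$, and one of $Y_{b'}$ and $Y_{b'}+j$ is
in $\cal E$. The parts of $Yi$ in the blocks $b$ and $b'$ are thus both within distance one of $\cal E$, as
required.
\end{proof}

\begin{proofof} {\bf Proposition \ref{prop.codes}.}
Start from $(m_0,q_0,f_0)=(2^{14},2^{14}-1,2^{-80})$, and apply Lemma \ref{lemma.blocks} with
$a=18,19,20,\ldots$ in turn. With $N_s=(2^{18+s}-1)^2$, this produces $(m_s,q_s,f_s)$-colorings, where
$$
m_{s+1}=N_sm_s,\qquad q_{s+1}=4^{18+s}q_s,\qquad f_{s+1}=N_s^2f_s^2.
$$
The ratio $m_s/q_s$ decreases with $s$, so $m_s\leq2q_s$ throughout, and the lemma applies at each step.
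Moreover,
\begin{equation} \label{eq.ratio}
\frac{m_s}{q_s}\geq(1+2^{-14})\prod_{r\geq0}(1-2^{-18-r})^2\geq(1+2^{-14})(1-2^{-16})>1+4.5\cdot10^{-5}.
\end{equation}
Put $y_s=2^{76+4s}f_s$. Since $N_s^2<2^{72+4s}$, we have $y_{s+1}\leq y_s^2$. As $y_0=2^{-4}$, it follows
that $f_s\leq y_s\leq2^{-2^{s+2}}$. On the other hand, $\ln m_s=O((s+1)^2)$.

Given a large $K$, choose the largest $s$ with $m_s\leq\sqrt K$, and write $m=m_s$ and $q=q_s$. Since
$m_{s+1}>\sqrt K$, the index $s$ is at least a constant times $\sqrt{\ln K}$. Therefore $f_s\leq K^{-2}$
for large $K$.

Split the goods into $n=\lfloor K/m\rfloor$ full blocks of size $m$ and two further blocks, possibly empty,
of size at most $m/2\leq q$. Number the blocks $b=1,\ldots,n+2$. Let $g_b$, with values in $\IZ_q$, be the
$(m,q,f_s)$-coloring on a full block, and the sum coloring on each of the other two. Discard a bundle if its
part in some full block is exceptional. By Fact \ref{fact.Phi}(a), at most $nf_s2^K\leq2^K/K$ bundles are
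discarded. Give each remaining bundle the color
$$
\left(\sum_bb\,|A_b|\bmod(n+3),\;\;\sum_bg_b(A_b)\bmod q\right).
$$
Adding a good, removing a good, or exchanging goods from different blocks changes the first component.
An exchange within a block changes the second. So every color class is a code. By \eqref{eq.ratio}, the
number of colors is
$$
(n+3)q\leq\frac{K}{1+4.5\cdot10^{-5}}+3\sqrt K.
$$
The largest color class gives the bound on $Z_K$. The number of bundles of size $\lfloor K/2\rfloor$ is of
order $2^K/\sqrt K$, so only a fraction $O(K^{-1/2})$ of them are discarded. The color that occurs most often
among the others gives the bound on $A(K,4,\lfloor K/2\rfloor)$.
\end{proofof}

\begin{rem}
Every subfamily of a code consisting of bundles of one size is the family of nonbases of a sparse paving
matroid. Proposition \ref{prop.codes} therefore improves, by the same factor $1+4\cdot10^{-5}$, the standard
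lower bound $\frac1K\binom K{\lfloor K/2\rfloor}$ on the base two logarithm of the number of matroids on $K$
labeled elements (see \cite{BPP,PendavinghPol}). It improves the lower bound on
$\dim\mathrm{Dr}(\lfloor K/2\rfloor,K)$ in \cite{JoswigSchroter,Pendavingh} in the same way.
\end{rem}

\section{Discussion}

For a large number of goods, speckled valuations account for all but a vanishing fraction of the largest
possible number of degrees of freedom of a polyhedron of substitute valuations. As in \cite{Hajek}, this is a
statement about the whole class, and the valuations met in a particular market may have far shorter
descriptions.

The main question left open is the value of the constant. We have shown that
$$
1+4\cdot10^{-5}\leq\liminf_{K\rightarrow\infty}\frac{Kd_K}{2^K}\leq
\limsup_{K\rightarrow\infty}\frac{Kd_K}{2^K}\leq2,
$$
and that the two limits are unchanged if $d_K$ is replaced by $Z_K$. The value $2$ would require codes for one
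asymmetric error that are asymptotically perfect. We have neither constructed such codes nor ruled them out.

The number $4\cdot10^{-5}$ has not been optimized. It is small because each doubling in Section
\ref{sec.doubling} halves the fraction of colors saved, and ten doublings are used before Lemma
\ref{lemma.blocks} takes over. That lemma loses very little. Any $(m,q,f)$-coloring with $f$ small enough
can serve as its starting point, and gives a constant close to $m/q$. Further progress on the lower bound can
thus come from a single finite coloring.

Finally, Remark \ref{remark.Dressian} concerns only the dimension of the Dressian. The conjecture in
\cite{Pendavingh} also says that the valuations from sparse paving matroids dominate the number of cells. It
would be interesting to know whether the companions of Section \ref{sec.speckled} can be used to count cells,
or to count the maximal polyhedrons of ${\cal S}_K$.

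\begin{thebibliography}{99}

\bibitem{BPP} N. Bansal, R.A. Pendavingh, J.G. van der Pol, On the number of matroids,
Combinatorica 35 (2015).

\bibitem{BSSS} A.E. Brouwer, J.B. Shearer, N.J.A. Sloane, W.D. Smith, A new table of constant weight codes,
IEEE Trans. Inform. Theory 36 (1990).

\bibitem{ConstantinRao} S.D. Constantin, T.R.N. Rao, On the theory of binary asymmetric error correcting codes,
Information and Control 40 (1979).

\bibitem{DenesKeedwell} J. D\'enes, A.D. Keedwell, Latin Squares and Their Applications, Academic Press, 1974.

\bibitem{EtzionBitan} T. Etzion, S. Bitan, On the chromatic number, colorings, and codes of the Johnson graph,
Discrete Appl. Math. 70 (1996).

\bibitem{GrahamSloane} R.L. Graham, N.J.A. Sloane, Lower bounds for constant weight codes,
IEEE Trans. Inform. Theory 26 (1980).

\bibitem{Grassl} M. Grassl, P. Shor, G. Smith, J. Smolin, B. Zeng, New constructions of codes for asymmetric
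channels via concatenation, arXiv:1310.7536.

\bibitem{Hajek} B. Hajek, Substitute valuations: generation and structure, Performance Evaluation 65 (2008).

\bibitem{JoswigSchroter} M. Joswig, B. Schr\"oter, Matroids from hypersimplex splits,
J. Combin. Theory Ser. A 151 (2017); arXiv:1607.06291.

\bibitem{KP} G.A. Kabatyanskii, V.I. Panchenko, Unit sphere packings and coverings of the Hamming space,
Problems Inform. Transmission 24 (1988).

\bibitem{KelsoCrawford} A.S. Kelso, V.P. Crawford, Job matching, coalition formation, and gross substitutes,
Econometrica 50 (1982).

\bibitem{Pendavingh} R. Pendavingh, Bounds on the number of cells and the dimension of the Dressian,
arXiv:2408.09466.

\bibitem{PendavinghPol} R. Pendavingh, J. van der Pol, On the number of matroids compared to the number of
sparse paving matroids, Electron. J. Combin. 22 (2015); arXiv:1411.0935.

\bibitem{Phelps} K.T. Phelps, A general product construction for error correcting codes,
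SIAM J. Algebraic Discrete Methods 5 (1984).

\bibitem{Reijnierse} H. Reijnierse, A. van Gellekom, J.A.M. Potters, Verifying gross substitutability,
Economic Theory 20 (2002).

\bibitem{Schreiber} S. Schreiber, Covering all triples on $n$ marks by disjoint Steiner systems,
J. Combin. Theory Ser. A 15 (1973).

\bibitem{VT} R.R. Varshamov, G.M. Tenengolts, Codes which correct single asymmetric errors,
Avtomatika i Telemekhanika 26 (1965).

\end{thebibliography}

\end{document}
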